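\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\ri}{{\sf right}}
\newcommand{\A}{\mathcal{A}_C(S,P)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\chain}{\rightsquigarrow}

\title{Detecting non-loose links in a single open book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro characterized non-loose transverse links as those whose braid representatives, in all open books, are quasi-right-veering. We show that one open book is enough. In an overtwisted contact 3-manifold, any open book that is not right-veering serves for all links at once, and no other open book does. The braids in such an open book also compute the Baker--Onaran depth of every transverse link. In addition, we prove the conjecture of Ito and Kawamuro that boundary right $P$-bigons are the only obstruction to the strongly right-veering ordering of arcs.
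\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An overtwisted contact 3-manifold may become tight when a transverse link is removed from it. A link with tight complement is \emph{non-loose}, and the other links are \emph{loose}. Eliashberg's classification of overtwisted structures \cite{el} makes loose links flexible \cite{et}, so one would like to tell the two kinds apart from a braid description.

Honda, Kazez and Mati\'c \cite{hkm} proved that a contact structure is tight exactly when all of its open books are right-veering. Ito and Kawamuro extended this to links.

\begin{theorem}\cite[Theorem 4.1]{ik}\label{thm:IK}
For a transverse link $\T$ in $(M,\xi)$, being non-loose is equivalent to the following condition: whichever open book of $(M,\xi)$ is chosen, all the closed braids in it that represent $\T$ are quasi-right-veering.
\end{theorem}

A closed braid $L$ has a monodromy $\phi_L$, a mapping class of the page $S$ with a finite set $P$ of marked points. It fails to be quasi-right-veering when $\phi_L(\alpha)\ll_\ri\alpha$ for some arc $\alpha$. This means that one can go from $\phi_L(\alpha)$ to $\alpha$ through a sequence of arcs, each disjoint from and to the right of the previous one. So, besides braids and arcs, Theorem~\ref{thm:IK} asks us to search through all open books and all interpolating sequences. Our main result removes both of these searches.

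\medskip\noindent
{\bf Theorem~\ref{thm:main}.}
{\em Fix an open book $(S,\phi)$ of $(M,\xi)$ such that $\phi$ is not right-veering. For every transverse link $\T$ the following are equivalent.
\begin{enumerate}
\item $\T$ is non-loose.
\item Every braid representative of $\T$ with respect to $(S,\phi)$ is quasi-right-veering.
\item For every such representative $L$, and every arc $\alpha$ that $\phi_L$ sends to the left, there is a boundary right $P$-bigon from $\phi_L(\alpha)$ to $\alpha$.
\end{enumerate}}
\medskip

Every overtwisted $(M,\xi)$ has such an open book \cite{hkm}. The hypothesis cannot be weakened, since in a right-veering open book all braids are quasi-right-veering \cite[Corollary 3.15]{ik}. In the proof of Theorem~\ref{thm:IK} the open book is a negative stabilization built from the link. The related criteria of Goodman \cite{go}, Wand \cite{wa}, Ito--Kawamuro \cite{iktw} and Brand--Gay--Licata \cite{bgl} also let the open book vary.

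The equivalence of (1) and (2) is the first case of a formula for the \emph{depth} $d(\T)$ of Baker and Onaran \cite{bo}, the least number of points in which $\T$ meets an overtwisted disk. We define the \emph{veering depth} $\delta(L)$ of a braid as the least number of times that an arc $\phi_L(\alpha)$ has to be pushed across marked points before it becomes $\ll_\ri\alpha$ (Definition~\ref{def:delta}). Thus $\delta(L)=0$ exactly when $L$ is not quasi-right-veering.

\medskip\noindent
{\bf Theorem~\ref{thm:depth}.}
{\em Fix an open book $(S,\phi)$ of $(M,\xi)$ such that $\phi$ is not right-veering. Then every transverse link $\T$ satisfies
\[ d(\T)=\min\{\delta(L)\mid L \text{ represents } \T \text{ with respect to } (S,\phi)\}. \]}

Previously, the monodromy of a braid was known to give upper bounds for its depth \cite{iktw}. The exact characterizations in \cite{ik,iktw} concern depth at most two, and links that contain the binding.

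The equivalence of (2) and (3) comes from the next theorem. It proves \cite[Conjecture 3.6]{ik}, a conjecture that is recalled in \cite{iktw}.

\medskip\noindent
{\bf Theorem~\ref{thm:conj}.}
{\em For arcs $\alpha,\beta\in\A$ that intersect efficiently, the following are equivalent.
\begin{enumerate}
\item $\alpha\ll_\ri\beta$.
\item $\alpha\prec_\ri\beta$, and there is no boundary right $P$-bigon from $\alpha$ to $\beta$.
\item In the universal cover of the unpunctured surface $S$, the lifts of $\alpha$ and $\beta$ with a common initial point meet only there, and the lift of $\beta$ lies on the right.
\end{enumerate}}
\medskip

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:order} proves Theorem~\ref{thm:conj} by surface topology. Section~\ref{sec:disk} proves a transverse Alexander theorem relative to a disk, from which Section~\ref{sec:main} deduces Theorems~\ref{thm:depth} and~\ref{thm:main}.

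Our results have two limits. Infinitely many braids represent $\T$, so Theorem~\ref{thm:main} is not a decision procedure. Also, as in \cite{ik}, a braid represents $\T$ up to contactomorphism. We make no claim up to transverse isotopy, where one must contend with the fact that overtwisted disks need not be isotopic \cite{vo}.

\section{Closed braids and quasi-right-veering maps}\label{sec:prelim}

Throughout, $M$ is a closed connected 3-manifold, contact structures are positive and co-oriented, and $S$ is a compact connected oriented surface with non-empty boundary. Results of \cite{ik} are numbered as in its arXiv version.

\subsection{Orderings of arcs}

Let $P\subset\operatorname{Int}S$ be finite, and choose a base point $*_C$ on each boundary component $C$. We write $\A$ for the set of properly embedded arcs in $S\setminus P$ from $*_C$ to $\partial S\setminus\{*_C\}$, up to isotopy fixing the endpoints. Two arcs intersect \emph{efficiently} if no such isotopy reduces their intersection. We write $\alpha\prec_\ri\beta$ if $\alpha\neq\beta$ and, in efficient position, $\beta$ leaves $*_C$ on the right of $\alpha$.

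\begin{definition}\label{def:ll}
We write $\alpha\ll_\ri\beta$ if there are arcs $\alpha=\alpha_0\prec_\ri\cdots\prec_\ri\alpha_r=\beta$, $r\geq1$, with $\alpha_i\cap\alpha_{i+1}=\{*_C\}$ for all $i$.

If $\alpha\prec_\ri\beta$ intersect efficiently, a \emph{boundary right $P$-bigon from $\alpha$ to $\beta$} is an immersed bigon in $S$ that contains a point of $P$, is bounded by initial subarcs of $\alpha$ and $\beta$, and lies on the right of $\alpha$. The subarcs may be the whole arcs.
\end{definition}

A class $\psi\in\MCG(S,P)$ is \emph{right-veering} if there are no $C$ and $\alpha\in\A$ with $\psi(\alpha)\prec_\ri\alpha$. It is \emph{quasi-right-veering} if there are none with $\psi(\alpha)\ll_\ri\alpha$.

\begin{remark}\label{rem:convention}
Definition~\ref{def:ll} follows \cite{iktw}. The wording in \cite{ik} lets consecutive arcs share their terminal point. This adds only pairs $\alpha,\beta$ that are isotopic in $S$, and Theorem~\ref{thm:IK} requires these to be excluded. Indeed, pushing a marked point once around an annulus moves a co-core across that point, although the corresponding braid lies in the tight $S^1\times S^2$. Remark~\ref{rem:weak} proves the conjecture for that wording as well.
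\end{remark}

\begin{lemma}[{\cite[Lemma 5.2]{hkm}; see also \cite[Section 2.2]{iktw}}]\label{lem:HKM}
If $P=\emptyset$, then $\alpha\prec_\ri\beta$ implies $\alpha\ll_\ri\beta$.
\end{lemma}

\subsection{Closed braids and depth}

A \emph{closed braid} $L$ with respect to $(S,\phi)$ is a link that misses the binding and is positively transverse to the pages. Cutting along a page identifies $(M,L)$ with the quotient of $(S,P)\times[0,1]$ in which $(x,1)$ is glued to $(\phi_L(x),0)$ and $\partial S\times[0,1]$ is collapsed to the binding. The class $\phi_L\in\MCG(S,P)$, defined up to conjugation, is the \emph{distinguished monodromy} \cite[Section 2]{ik}. The braid is \emph{quasi-right-veering} if $\phi_L$ is. It \emph{represents} a transverse link $\T\subset(M,\xi)$ if $L$ is the image of $\T$ under a contactomorphism from $\xi$ to a contact structure supported by the open book.

An \emph{overtwisted disk} is an embedded disk with Legendrian boundary and $\mathrm{tb}=0$. The depth $d(\T)$ is the least number of points in which such a disk meets $\T$ transversely.

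\begin{definition}[Veering depth]\label{def:delta}
For $\alpha,\alpha'\in\A$, let $\mathrm{cr}(\alpha,\alpha')$ be the least number of times that a generic isotopy in $S$ from $\alpha$ to $\alpha'$, fixing the endpoints, passes over a point of $P$. Put
\[ \delta(L)=\min\{\mathrm{cr}(\phi_L(\alpha),\alpha')\mid C\subset\partial S,\ \alpha,\alpha'\in\A,\ \alpha'\ll_\ri\alpha\}. \]
In both definitions the minimum of the empty set is $\infty$.
\end{definition}

We use the following four results from contact topology.

\begin{enumerate}
\item[(A)] \emph{The movie construction} \cite[proof of Theorem 4.1]{ik}. A sequence $\phi(\alpha)=\alpha_0,\dots,\alpha_r=\alpha$ as in Definition~\ref{def:ll} yields a \emph{transverse overtwisted disk}. This disk meets each regular page in a copy of one $\alpha_i$ and in arbitrarily short arcs at the terminal points of the others. It passes from $\alpha_i$ to $\alpha_{i+1}$ by one saddle, inside a small neighborhood of $\alpha_i\cup\alpha_{i+1}$. Its boundary is a closed braid of self-linking number $1$ \cite{ikof}, which violates the Bennequin--Eliashberg inequality \cite{el2}.

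\item[(B)] \cite[Theorem 5.2]{ik}. The depth $d(\T)$ is the least number of negative intersection points between a transverse overtwisted disk and a link transversely isotopic to $\T$.

\item[(C)] \cite[Theorem 3.1.1]{el}. Suppose that two contact structures on $M$ agree near a closed ball $W$, are overtwisted on $M\setminus W$, and are homotopic as plane fields relative to $W$. Then they are related by a diffeomorphism that is the identity on $W$.

\item[(D)] \emph{Bennequin's braiding} \cite{be}, in the form for arcs used in \cite[proof of Theorem 3.2]{pav}. Consider a transverse tangle in a cylinder about the axis of $(\R^3,\ker(dz+R^2d\theta))$, on which $d\theta>0$ near the boundary of the cylinder. A transverse isotopy inside the cylinder makes the tangle miss the axis and satisfy $d\theta>0$ everywhere.
\end{enumerate}

\section{Characterization of the strongly right-veering ordering}\label{sec:order}

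\begin{theorem}\label{thm:conj}
For arcs $\alpha,\beta\in\A$ that intersect efficiently, the following are equivalent.
\begin{enumerate}
\item $\alpha\ll_\ri\beta$.
\item $\alpha\prec_\ri\beta$, and there is no boundary right $P$-bigon from $\alpha$ to $\beta$.
\item In the universal cover of the unpunctured surface $S$, the lifts of $\alpha$ and $\beta$ with a common initial point meet only there, and the lift of $\beta$ lies on the right.
\end{enumerate}
\end{theorem}

\subsection{Arcs in the universal cover}

We deduce the theorem from a statement about individual curves, in which $P$ plays no role. Put $*=*_C$. Until the last subsection, an \emph{arc} is a piecewise linear properly embedded arc in $S$ from $*$ to $\partial S\setminus\{*\}$, and is \emph{not} taken up to isotopy.

Let $p:\tS\to S$ be the universal cover, $G$ its deck group, and $o$ a lift of $*$. An arc $\gamma$ has a lift $\wt\gamma$ from $o$ to a point $e(\gamma)\in\partial\tS$. Let $\sL(\gamma)$ and $\sR(\gamma)$ be the closed left and right sides of $\wt\gamma$. We call their translates \emph{half-planes}. The \emph{trace} of a half-plane is its intersection with $\partial\tS$. We write
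\begin{itemize}
\item $\gamma\lhd\eta$ if $\wt\gamma\cap\wt\eta=\{o\}$ and $\wt\eta\subset\sR(\gamma)$;
\item $\gamma\to\eta$ if moreover $\gamma\cap\eta=\{*\}$;
\item $\gamma\chain\eta$ if there are arcs $\gamma=\gamma_0\to\cdots\to\gamma_r=\eta$ with $r\geq0$.
\end{itemize}

\begin{proposition}\label{prop:fine}
If $\alpha\lhd\beta$, then $\alpha\chain\beta$.
\end{proposition}

This is trivial when $S$ is a disk. Otherwise we realize $S$ as the closed $1$-neighborhood of the convex core of a complete hyperbolic surface without cusps. Then $\tS\subset\mathbb H^2$ is strictly convex, and each $g\neq1$ in $G$ has an axis in the interior of $\tS$. The axis divides $\partial\tS$ into a \emph{near side}, containing $o$, and a \emph{far side}.

Order $\partial\tS$ linearly, with $o$ first and the other points from left to right as seen from $o$. The group $G$ preserves the associated cyclic order. Intervals will refer to this order, so the trace of $\sL(\gamma)$ is $[o,e(\gamma)]$. Since $g$ translates both sides of its axis, $go<g^{-1}o$ implies
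\begin{equation}\label{eq:orbit}
o<go<g^2o<\cdots<(\text{far side})<\cdots<g^{-2}o<g^{-1}o.
\end{equation}

We first treat arcs with nearby endpoints.

\begin{lemma}\label{lem:close}
Suppose that $\alpha\lhd\beta$, and that $[e(\alpha),e(\beta)]$ is a segment of $\partial\tS$ that projects injectively into $\partial S\setminus\{*\}$. Then $\alpha\chain\beta$.
\end{lemma}

\begin{proof}
Replacing $\alpha$ by a right push-off, we may assume that $\alpha$ and $\beta$ are transverse. We induct on the number of points of $\alpha\cap\beta$ other than $*$. If there are none, then $\alpha\to\beta$.

Let $\Delta$ be the compact triangle $\sR(\alpha)\cap\sL(\beta)$. We claim:
\begin{equation}\label{eq:facing}
\text{if $g\neq1$ and each of $\wt\alpha$, $g\wt\alpha$ lies on the right of the other, then } g\Delta\cap\Delta=\emptyset.
\end{equation}
Indeed, $g^{\pm1}o>e(\alpha)$, and hence $g^{\pm1}o>e(\beta)$ by the hypothesis. So each of $\wt\beta$, $g\wt\beta$ lies on the right of the other, and $g\sL(\beta)\cap\sL(\beta)=\emptyset$.

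The lifts of $\alpha$ other than $\wt\alpha$ meet $\Delta$ in disjoint chords with both ends on $\wt\beta$, and there is at least one chord. Let $W$ be the component of $\Delta\setminus p^{-1}(\alpha)$ next to $\wt\alpha$. By \eqref{eq:facing}, $W$ lies on the left of every chord that borders it. Moreover $p$ is injective on $W$. For if $gW$ meets $W$, then both lie in a component of $\tS\setminus p^{-1}(\alpha)$ that borders the right sides of $\wt\alpha$ and $g\wt\alpha$, and \eqref{eq:facing} gives $g=1$. It follows that the chords bordering $W$ project to subarcs of $\alpha$ with disjoint interiors.

Follow $\partial W$ from $o$ to $e(\beta)$ along $\wt\beta$ and these chords, and push this path slightly into $W$, fixing $o$. Its projection is an arc $\gamma$ with $\alpha\to\gamma\lhd\beta$. Apart from $*$, the points of $\gamma\cap\beta$ correspond to the points of $\alpha\cap\beta$ interior to the subarcs just found. These do not include the endpoints of the subarcs, so $\gamma$ meets $\beta$ fewer times than $\alpha$ does. By induction $\gamma\chain\beta$.
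\end{proof}

The next lemma restricts the way in which other lifts can meet. Its proof is in the spirit of Brouwer's lemma on translation arcs.

\begin{lemma}\label{lem:double}
If $\gamma\lhd\beta$, $g\neq1$ and $g\wt\gamma\cap\wt\beta\neq\emptyset$, then $e(\gamma)<go$ and $g^{-1}o<go$.
\end{lemma}

\begin{proof}
The lift $g\wt\gamma$ meets $\wt\beta$, so it lies on the right of $\wt\gamma$, and $e(\gamma)<go$. In the same way $g^{-1}o<e(\beta)$.

Suppose that $go<g^{-1}o$. The connected set $\wt\gamma\cup g^{-1}\wt\beta$ contains a path from $e(\gamma)$ to $g^{-1}o$, and $g\wt\gamma\cup\wt\beta$ contains a path from $go$ to $e(\beta)$. Both paths can be chosen to miss $o$. Their endpoints are linked, so they intersect. Distinct lifts of one arc are disjoint and $\wt\gamma\cap\wt\beta=\{o\}$, so $g\wt\gamma$ meets $g^{-1}\wt\beta$. Thus $g^2\wt\gamma$ meets $\wt\beta$, and $g^2o<g^{-2}o$ by \eqref{eq:orbit}. Repeating the argument, we find that $g^{2^n}\wt\gamma$ meets the compact set $\wt\beta$ for all $n$. This is impossible.
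\end{proof}

\subsection{Obstacles}

From now on $\beta$ is fixed.

\begin{definition}
Let $\gamma\lhd\beta$. An \emph{obstacle} of $\gamma$ is an interval $[go,ge(\gamma)]$ such that
\[ g\neq1,\qquad go<ge(\gamma)<e(\beta),\qquad g\wt\gamma\cap\wt\beta\neq\emptyset. \]
\end{definition}

In other words, an obstacle is the trace of a half-plane $g\sL(\gamma)$ that reaches $\wt\beta$ although its trace lies on the left of $\wt\beta$. The arc $\gamma$ has finitely many obstacles, and any two are nested or disjoint. By Lemma~\ref{lem:double} they all lie strictly between $e(\gamma)$ and $e(\beta)$.

We now show that $\gamma$ can advance as long as it does not pass a whole obstacle. We construct the new arc by pulling back midpoints of edges under a map to a tree, a standard device of Stallings and Dunwoody \cite{du}.

\begin{lemma}\label{lem:advance}
Let $\gamma\lhd\beta$, and let $\eta$ be an arc with $e(\gamma)<e(\eta)<e(\beta)$. Suppose that $[o,e(\eta)]$ contains no obstacle of $\gamma$. Then there is an arc $\gamma'$ such that $e(\gamma')=e(\eta)$, $\gamma\chain\gamma'\lhd\beta$, and every obstacle of $\gamma'$ contains an obstacle of $\gamma$.
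\end{lemma}

\begin{proof}
Lemma~\ref{lem:HKM} gives arcs $\gamma=\eta_0\to\cdots\to\eta_r$ with $e(\eta_r)=e(\eta)$. Arcs with the same point $e$ are ambient isotopic relative to $\partial S$ \cite{ep}, and the conclusion for $\eta_i$ implies the hypothesis for $\eta_{i+1}$. By induction we may therefore assume that $\gamma\to\eta$.

Let $\gamma^+$ be a right push-off of $\gamma$ with $\gamma\to\gamma^+\to\eta$. After an isotopy of $\gamma^+$ and $\eta$ near $*$, the arcs $\gamma,\gamma^+,\eta,\beta$ cross a small half-disk about $*$ radially and in this order. Delete this half-disk from $S$ until the last paragraph of the proof, so that the four arcs have distinct initial points.

Let $\Lambda$ be the set of $h\in G$ such that $ho<he(\eta)<e(\beta)$ and $[ho,he(\eta)]$ contains no obstacle of $\gamma$. Then $1\in\Lambda$. To each half-plane $H$ of $\gamma^+$ or $\eta$ we assign a closed set $F(H)$ by
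\[ F(g\sL(\gamma^+))=g\sL(\gamma),\qquad F(g\sR(\eta))=\bigcup_{h\in\Lambda}gh^{-1}\sR(\beta),\qquad F(g\sR(\gamma^+))=F(g\sL(\eta))=\emptyset. \]
This assignment is equivariant and has two properties.
\begin{enumerate}
\item[(a)] $F(H)$ is a union of half-planes whose traces lie in the interior of the trace of $H$, and $F(H)\setminus H$ is bounded.
\item[(b)] If $H$ and $H'$ have disjoint interiors, then $F(H)\cap F(H')=\emptyset$.
\end{enumerate}
The first part of (a) follows from the inequalities defining $\Lambda$. The second part follows from the first, since only finitely many lifts of $\beta$ meet $\wt\eta$.

For (b), note that two half-planes with disjoint traces are disjoint as soon as the lifts bounding them are. Distinct lifts of one arc are disjoint. So we only have to show that $g\wt\gamma$ misses $h^{-1}\wt\beta$ when $g\sL(\gamma^+)\subset\sL(\eta)$ and $h\in\Lambda$. If $hg=1$, this holds because $\gamma\lhd\beta$. Otherwise $[hgo,hge(\gamma)]$ is a subinterval of $[ho,he(\eta)]$ and is therefore not an obstacle. So $hg\wt\gamma$ misses $\wt\beta$.

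Let $U$ be the tree dual to the lifts of $\gamma^+\cup\eta$, and let $U(H)$ be the subtree spanned by the vertices that lie in $H$. Triangulate $S$ so that the four arcs are subcomplexes. For a simplex $\sigma$ of $\tS$ put
\[ U_\sigma=\bigcap\{U(H)\mid \sigma\subset F(H)\}, \]
an empty intersection being $U$. We claim that $U_\sigma\neq\emptyset$. By (b) the subtrees in this family meet pairwise. By (a) all but finitely many of them contain a fixed vertex $v$ whose region touches $\sigma$. If all contain $v$, we are done. Otherwise those that miss $v$ are nested. Let $w$ be the vertex nearest to $v$ in the smallest of them. Each subtree of the family that contains $v$ meets this smallest one, so it contains $w$. Hence $w\in U_\sigma$.

If $\tau$ is a face of $\sigma$, then $U_\tau\subset U_\sigma$. Subtrees are contractible and $G$ acts freely on simplices. So we can build an equivariant map $u:\tS\to U$ with $u(\sigma)\subset U_\sigma$, one skeleton at a time. By (a) we may take $u$ on $\partial\tS$ to be the usual collapsing map, which crosses an edge only at the two ends of the dual lift. A small equivariant perturbation makes $u$ transverse to the midpoints of the edges. The image $u(F(H))$ still misses the midpoint of the edge that joins $U(H)$ to the rest of $U$.

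The preimages of the midpoints are disjoint, and $G$ permutes them freely. Each of them is therefore a compact 1-manifold that projects injectively to $S$. It consists of circles and one arc, and that arc has the same endpoints as the dual lift. Discarding the circles, we obtain disjoint embedded arcs $\gamma^{++}$ and $\gamma'$ in place of $\gamma^+$ and $\eta$. Each half-plane in $F(H)$ is connected and misses the new lift that replaces the one bounding $H$. So its trace determines the side on which it lies.

Now restore the half-disk. We have shown that $\gamma\lhd\gamma^{++}\to\gamma'\lhd\beta$, and that $h\wt\gamma'$ misses $\wt\beta$ for all $h\in\Lambda\setminus\{1\}$. Lemma~\ref{lem:close} gives $\gamma\chain\gamma^{++}$. If $[ho,he(\gamma')]$ is an obstacle of $\gamma'$, then $h\notin\Lambda$, so this interval contains an obstacle of $\gamma$.
\end{proof}

\subsection{Removing the obstacles}

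An obstacle can survive every advance only if it lies in an interval where no embedded arc ends. These intervals are the gaps studied by McShane \cite{mc}. We use Lemma~\ref{lem:double} and a Dehn twist to show that it cannot survive there either.

\begin{proof}[Proof of Proposition~\ref{prop:fine}]
Consider the arcs $\gamma$ with $\alpha\chain\gamma\lhd\beta$. For each of them, count the obstacles that are minimal under inclusion. Let $m$ be the least count, and call $\gamma$ \emph{extremal} if it attains $m$.

If $m=0$, apply Lemma~\ref{lem:advance} to an extremal arc and a left push-off $\eta$ of $\beta$, and then apply Lemma~\ref{lem:close}. This gives $\alpha\chain\beta$. We assume that $m>0$ and derive a contradiction.

\smallskip\noindent
{\bf Step 1: the leftmost obstacle persists.}
For extremal $\gamma$, let $J(\gamma)$ be its leftmost minimal obstacle. We claim:
\begin{enumerate}
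\item[($\dagger$)] If $\gamma$ is extremal and $\eta$ is an arc with $e(\gamma)<e(\eta)<\max J(\gamma)$, then there is an extremal $\gamma'$ with $e(\gamma')=e(\eta)$ and $J(\gamma)\subset J(\gamma')$.
\end{enumerate}
Lemma~\ref{lem:advance} applies and gives an arc $\gamma'$. It has at least $m$ minimal obstacles. They are disjoint, and each contains one of the $m$ minimal obstacles of $\gamma$. So inclusion gives an order-preserving bijection between the two collections, which proves ($\dagger$).

Fix an extremal $\gamma$. Since $J(\gamma')$ lies to the right of $e(\gamma')$, it follows from ($\dagger$) that no arc $\eta$ has $e(\eta)$ in the interior of $J(\gamma)$.

\smallskip\noindent
{\bf Step 2: the gap.}
Choose a point $x$ in the interior of $J(\gamma)$ that is not a lift of $*$. By Step~1, the geodesic $\sigma$ from $o$ to $x$ does not project to an embedded arc. Follow its projection until it first meets itself. We obtain a \emph{lasso}, that is, an embedded path from $*$ followed by an embedded loop that meets the path only at its end. The loop is geodesic, hence essential. Let $k\in G$ be the element represented by the lasso, and let $A$ be its axis. Then $\sigma$ crosses $k\sigma$.

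A pair $\{o,y\}$ is linked with $\{ko,ky\}$ exactly when $y$ lies on the near side of $A$, strictly beyond $ko$ or strictly beyond $k^{-1}o$. Let $\Omega$ be the part of the near side strictly between $ko$ and the attracting end of $A$. Replacing $k$ by $k^{-1}$ if necessary, we have $x\in\Omega$. The same linking criterion shows that $e(\eta)\notin\Omega$ for every arc $\eta$.

\smallskip\noindent
{\bf Step 3: the case $ko<k^{-1}o$.}
Here $\Omega$ lies immediately to the right of $ko$, so $e(\gamma)<ko$. The boundary of a regular neighborhood of the lasso gives an embedded loop at $*$ that represents $k$. Sliding its end off $*$, we get arcs $\eta$ with $e(\eta)$ arbitrarily close to $ko$. These points lie on the left of $ko$, since they are not in $\Omega$. Choose $\eta$ so that $e(\gamma)<e(\eta)$ and no lift of $*$ lies between $e(\eta)$ and $ko$.

Let $\gamma'$ be given by ($\dagger$), and write $J(\gamma')=[go,ge(\gamma')]$. Then $e(\gamma')<go<x$. By the choice of $\eta$, the point $go$ lies in $[k^no,k^ne(\gamma')]$ for some $n\geq1$, and so $g\wt\gamma'\subset k^n\sL(\gamma')$. The lift $\wt\beta$ starts outside this half-plane and meets $g\wt\gamma'$, so it meets $k^n\wt\gamma'$. Lemma~\ref{lem:double} gives $k^{-n}o<k^no$, which contradicts \eqref{eq:orbit}.

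\smallskip\noindent
{\bf Step 4: the case $k^{-1}o<ko$.}
Now $\Omega$ lies between the far side of $A$ and $ko$, and $k$ moves the far side to the right. Let $\kappa$ be the simple closed geodesic covered by $A$, and isotope the lasso so that its loop is $\kappa$. Its path lifts to a path from $o$ to $A$ that meets no other lift of $\kappa$.

Cut $S$ along the lasso, and consider the piece that borders $\kappa$ on the side opposite to the path. If this piece meets $\partial S$, extend the path across $\kappa$ and through the piece to $\partial S$. Otherwise the piece has positive genus, and we extend the path by an essential arc in it and return parallel to the path. In either case we get an arc $\eta$ with $e(\eta)$ on the far side of $A$.

Let $T$ be the right-handed Dehn twist about $\kappa$. For a component $Y$ of $\tS\setminus p^{-1}(\kappa)$, let $T_Y$ be the lift of $T$ that is the identity on $Y$ away from the twisting annuli. If $A'$ is the lift of $\kappa$ between $Y$ and a neighbor $Y'$, then $T_Y$ is $T_{Y'}$ followed by a primitive translation along $A'$. Induction on the number of lifts of $\kappa$ separating a point from $Y$ gives the following familiar property.
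\begin{enumerate}
\item[($\ddagger$)] $T_Y$ preserves the part of $\partial\tS$ that $A'$ cuts off from $Y$, and moves each of its points strictly to the right, as seen from $Y$.
\end{enumerate}
Put $\eta_n=T^n(\eta)$. The points $e(\eta_n)$ increase, stay on the far side of $A$, and satisfy $e(\eta_n)\geq k^ne(\eta)$. Hence $e(\gamma)<e(\eta_n)<x$ for all large $n$. Repeated use of ($\dagger$) gives extremal arcs $\gamma_n$ with $e(\gamma_n)=e(\eta_n)$, such that the intervals
\[ J_n=J(\gamma_n)=[g_no,\,g_ne(\eta_n)] \]
contain $J(\gamma)$ and satisfy $J_n\subset J_{n+1}$.

\smallskip
\emph{Claim: $g_n^{-1}o$ lies on the far side of $A$.}
Since $o\notin g_n\sL(\gamma_n)$, we have $e(\gamma_n)<g_n^{-1}o$. Lemma~\ref{lem:double} gives $g_n^{-1}o<g_no<x<ko$. So it suffices to show that no $g\in G$ satisfies
\begin{equation}\label{eq:trapped}
g\wt\gamma_n\cap\wt\beta\neq\emptyset,\qquad go<ko,\qquad g^{-1}o\in\Omega.
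\end{equation}
Suppose that $g$ does, and put $h=gk$. The lift $k\wt\gamma_n$ runs from $ko$ to the far side, so it separates $\Omega$ from $\wt\gamma_n$. The lift $g^{-1}\wt\beta$ starts in $\Omega$ and meets $\wt\gamma_n$, so it meets $k\wt\gamma_n$. Thus $h\wt\gamma_n$ meets $\wt\beta$.

Applying $g$ to the cyclically ordered triple $(g^{-1}o,ko,o)$ gives $o<ho<go$. By Lemma~\ref{lem:double}, $h^{-1}o<ho<ko$. Also $h^{-1}o\in k^{-1}\Omega$, and the points of $k^{-1}\Omega$ that are smaller than $ko$ lie in $\Omega$. So $h$ satisfies \eqref{eq:trapped} too. By iteration $k^{-j}g^{-1}o\in\Omega$ for all $j\geq0$. This is absurd, because these points tend to the repelling end of $A$. The claim follows.

\smallskip
The finite set of lifts of $\kappa$ that separate all of $J_n$ from $o$ can only shrink as $n$ grows. After discarding finitely many $n$, it is a fixed set $\mathcal K$. Let $Y$ be the component of $\tS\setminus p^{-1}(\kappa)$ just beyond the member of $\mathcal K$ farthest from $o$, and let $V\subset\partial\tS$ be the interval that this member cuts off from $o$. If $\mathcal K=\emptyset$, let $Y$ be the component containing $o$, and let $V=\partial\tS\setminus\{o\}$. Then $J_n\subset V$, and $T_Y$ preserves $V$ and its order.

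By the claim, $g_nA$ separates $\min J_n$ from both $o$ and $\max J_n$. Hence $g_nA\notin\mathcal K$, and $g_nA$ separates $\min J_n$ from $Y$. So $\min J_n$ lies in an interval $I\subset V$ that is cut off by a lift of $\kappa$ bordering $Y$. That lift is not in $\mathcal K$, so $\max J_n$ lies to the right of $I$. By ($\ddagger$), the point $T_Y(\min J_n)$ is interior to $J_n$, and hence to $J_{n+1}$.

Each of $T_YJ_n$ and $J_{n+1}$ has as its endpoints the ends of a lift of the embedded arc $\eta_{n+1}$. These two pairs are unlinked, so $T_YJ_n\subsetneq J_{n+1}$. Therefore the intervals $T_Y^{-n}J_n\subset V$ increase strictly. Each of them is spanned by a lift of the single arc $\eta$. A path from $o$ to a point in the first of these intervals then meets infinitely many lifts of $\eta$, which is impossible.
\end{proof}

\subsection{Boundary bigons}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
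$(1)\Rightarrow(2)$. This is \cite[Proposition 3.5]{ik}. A bigon formed by the whole arcs is excluded too, since (1) gives $e(\alpha)<e(\beta)$.

$(2)\Rightarrow(3)$. Suppose that $\wt\alpha$ meets $\wt\beta$ after $o$, and let $q$ be the first such point along $\wt\alpha$. The two subarcs from $o$ to $q$ bound a disk in $\tS$ on the right of $\wt\alpha$. Its corner at $q$ is convex, for otherwise $\wt\beta$ would enter the disk and could leave only through an earlier point of $\wt\alpha$. The disk contains a lift of a point of $P$, because $\alpha$ and $\beta$ are not isotopic and intersect efficiently. So it projects to a boundary right $P$-bigon.

$(3)\Rightarrow(1)$. Apply Proposition~\ref{prop:fine}, and perturb the intermediate arcs so that they miss $P$.
\end{proof}

\begin{remark}\label{rem:weak}
If consecutive arcs may share their terminal point, as in Remark~\ref{rem:convention}, then only bigons whose second corner is an interior point are obstructions. The conjecture holds in that reading too. The one new case is $\wt\alpha\cap\wt\beta=\{o,e(\beta)\}$. There we slide the end of $\beta$ to the right along a short boundary segment, apply Lemma~\ref{lem:close}, and collapse the segment.
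\end{remark}

\section{Braiding relative to a disk}\label{sec:disk}

In this section we place a piecewise smooth disk $Q$ in a non-right-veering open book, in such a way that any transverse link can be braided without new intersections with $Q$. We also find a copy of $Q$ close to any given overtwisted disk.

\subsection{Adapted forms}

Let $B$ be the binding of an open book and $\theta:M\setminus B\to\R/2\pi\mathbb Z$ its fibration. Near $B$ we use cylindrical coordinates $(z,\rho,\theta)$. We call a 1-form $\lambda$ \emph{adapted} if $d\lambda>0$ on the interior of each page and
\begin{equation}\label{eq:standard}
\lambda=(1-\rho^2)\,dz+\rho^2d\theta\quad\text{near } B.
\end{equation}
Let $\omega=f(\rho)\,d\theta$, where $f$ is non-decreasing, equals $\rho^2$ near $0$, and is constant outside a tube in which \eqref{eq:standard} holds. Put $\lambda_s=\lambda+s\omega$ and $\xi_s=\ker\lambda_s$. Then
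\[ \lambda_s\wedge d\lambda_s=\lambda\wedge d\lambda+s(\omega\wedge d\lambda+\lambda\wedge d\omega), \]
and the coefficient of $s$ is a volume form. So for large $s$, $\xi_s$ is a contact structure supported by the open book. If $\lambda$ is contact, then $\lambda_s$ is contact for every $s\geq0$.

The isotopy of Gray's theorem for a path $\mu_\tau$ of contact forms is generated by the field $Y_\tau\in\ker\mu_\tau$ that satisfies $d\mu_\tau(Y_\tau,v)=-\dot\mu_\tau(v)$ for all $v\in\ker\mu_\tau$. As in \cite{pav}, it follows that
\begin{equation}\label{eq:moser}
\text{if $v\neq0$ and $\mu_\tau(v)=0$ for all $\tau$, then $Y_\tau$ is a multiple of $v$.}
\end{equation}

\subsection{A model disk and its staircases}

Write $S^3$ as a quotient of $[-1,1]\times(\R/2\pi\mathbb Z)^2$ with coordinates $(x,y,\theta)$. The cylindrical coordinates near the two ends are
\[ \rho^2=1+x,\ z=-y\quad\text{near } x=-1,\qquad\qquad \rho^2=1-x,\ z=y-\theta\quad\text{near } x=1. \]
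The map $\theta$ defines the open book of the negative Hopf band. The set $E=\{y=0\}$ is a smooth disk. Its center lies on the binding component $x=-1$, and its boundary is the other component.

Choose a smooth concave function $h$ with $h=1+x$ for $x\leq-\frac14$ and $h=1-2x$ for $x\geq\frac14$. Choose $\chi\geq0$ supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. Near $E$ put
\[ \mu=x\,dy-\chi(x)\,y\,dx+h(x)\,d\theta. \]
This form is adapted. It is contact, since $\mu\wedge d\mu=((1+\chi)h-xh')\,dx\wedge dy\wedge d\theta$ and $h-xh'\geq h(0)>0$. The characteristic foliation of $E$ is given by $h\,d\theta$. It is radial and has a circle of singular points at $x=\frac12$, which bounds an overtwisted disk.

The characteristic foliation of the pages is directed by $X_0=x\,\partial_x+\chi y\,\partial_y$, which has a source at $x=y=0$. Define $\nu(x)$ by $\nu=0$ for $x\leq0$, $x\nu'=\chi\nu$ for $x>0$, and $\nu=1$ for $x\geq\frac14$. For large $r$ put $t_i=2\pi i/r$, and define the \emph{staircase}
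\[ Q_r=\bigcup_{i=0}^{r-1}\{\,y=(\theta-t_i)\,\nu(x),\ t_i\leq\theta\leq t_{i+1}\,\}. \]
This is a piecewise smooth disk. We call the $r$ pieces of the union its \emph{blades}, and the intersection of a blade with a page a \emph{leaf}. The following properties can be read from the formula.
\begin{itemize}
\item Each leaf is a properly embedded arc in its page, made of two trajectories of $X_0$ and the source. We orient it by increasing $x$.
\item The page $\theta=t_i$ contains two leaves, which share their part $x\leq0$ and form a \emph{tripod}. The leaf of the later blade branches off to the right of the leaf of the earlier blade.
\item Near the binding, $Q_r$ lies in finitely many disks on which $z$ is constant.
\item $Q_r$ agrees with $E$ where $x\leq0$, and $Q_r$ converges to $E$ as $r\to\infty$.
\end{itemize}

\begin{lemma}\label{lem:standard}
Let $D\subset(M,\xi)$ be an overtwisted disk that meets a transverse link $\T$ transversely in $d$ points. Then there is a contact embedding $\iota$ of a neighborhood of $E$ into $M$ with the following properties. The disk $\iota(E)$ meets $\T$ transversely in at most $d$ points, all on the image of $\{-1<x<0,\ \theta=1\}$, and $M\setminus\iota(E)$ is overtwisted.
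\end{lemma}

\begin{proof}
We follow Giroux's proof of flexibility for convex surfaces \cite{gi}, keeping track of $\T$. Extend $D$ to an embedded sphere $\Sigma$. By a small perturbation \cite[Proposition 3.1]{ho}, which does not change $\#(\T\cap D)$, we make $\Sigma$ convex with dividing set $\Gamma$ disjoint from the Legendrian curve $\partial D$. We may assume that $\T$ meets $\Sigma$ transversely, away from $\Gamma$ and from the singular points. On an invariant neighborhood $\Sigma\times\R$ we have $\xi=\ker(\beta+u\,dy)$, where $\Gamma=u^{-1}(0)$.

By Stokes' theorem, both disks bounded by $\partial D$ contain components of $\Gamma$. Let $D_0\subset D$ be the disk bounded by an innermost one, and choose the direction of $y$ so that $u<0$ inside $D_0$. The region of $\Sigma\setminus\Gamma$ next to $D_0$ has a second boundary component. So a circle of singular points parallel to $\partial D_0$ can be part of a foliation divided by $\Gamma$. Hence there are a disk $E_1$ slightly larger than $D_0$ and a contact form $\beta_1+u\,dy$ on $\Sigma\times\R$ that is a positive multiple of $h\,d\theta+x\,dy$ over $E_1$, in coordinates with $E_1=\{x\leq\frac34\}$ and $D_0=\{x\leq0\}$.

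Off $\Gamma$, the forms $\beta/u$ and $\beta_1/u$ are Liouville forms for the same orientation. Near a point where it does not vanish, every Liouville form can be written as $e^a\,db$. So we can pull back $\beta_1/u$ and $E_1$ by a diffeomorphism supported off $\Gamma$, to arrange that:
\begin{itemize}
\item $\beta_1=\beta$ on a neighborhood $N\subset\Sigma$ of $\T\cap\Sigma$;
\item the points of $\T\cap D_0$ lie on the leaf $\theta=1$, and the other points of $\T\cap\Sigma$ lie outside $E_1$.
\end{itemize}
By cutting off the contact vector field, we make the neighborhood $\Sigma\times\R$ so thin that it meets $\T$ only inside $N\times\R$.

The forms $(1-\tau)\beta+\tau\beta_1+u\,dy$ are contact. Their Gray isotopy is $\R$-equivariant and is the identity on $N\times\R$. It gives a contact embedding of $E_1\times\R$ into $M$ under which $E_1\times\{0\}$ meets $\T$ exactly in $\T\cap D_0$. A radial diffeomorphism $E\to E_1$, equal to the identity for $x\leq\frac23$, matches the characteristic foliations. It therefore extends to a contact embedding $\iota$ of a neighborhood of $E$ \cite{gi}. Finally, $E_1\times\{1\}$ contains an overtwisted disk that misses $\iota(E)$.
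\end{proof}

\subsection{A staircase in a non-right-veering open book}

Suppose that $\phi$ is not right-veering. By Lemma~\ref{lem:HKM} there are arcs
\[ \phi(\alpha)=\alpha_0\to\alpha_1\to\cdots\to\alpha_r=\alpha. \]
We may assume that $\alpha_0,\dots,\alpha_{r-1}$ have distinct terminal points. By inserting push-offs, we can make $r$ any sufficiently large integer.

Merging short initial segments of $\alpha_{i-1}$ and $\alpha_i$ gives a tripod in the page $\theta=t_i$ of $(S,\phi)$. Its branches have the same cyclic order as those of the tripod of $Q_r$. Map the tripods of $Q_r$ to these tripods, and extend over the $i$th blade by an isotopy of arcs close to $\alpha_i$. The result closes up because $\phi(\alpha_r)=\alpha_0$. We get an orientation-preserving embedding $j$ of a neighborhood of $Q_r$ into $M$, which preserves $\theta$ and is a translation in $z$ near the binding. Put $Q=j(Q_r)$.

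\begin{lemma}\label{lem:form}
There are an adapted form $\lambda$ on $M$ and a number $s_0$, with $\xi_s$ contact for $s\geq s_0$, such that:
\begin{enumerate}
\item The characteristic foliation of the pages is directed by an outward pointing vector field $X$ that is tangent to the leaves of $Q$. The set $Z$ of points that do not flow to $B$ is a compact 2-complex. Outside finitely many pages, it consists of sources and of stable manifolds of saddles.
\item There is a contact embedding $j'$ of a neighborhood of $Q_r$, with the structure $\ker\mu$, into $(M,\xi_{s_0})$. It maps each trajectory of $X_0$ in $Q_r$ onto the same set as $j$ does.
\item $(M\setminus Q,\xi_{s_0})$ is overtwisted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use a version of the Morse structures of Gay and Licata \cite{gl}. An \emph{arc system} is a collection of disjoint properly embedded arcs that cuts a page into disks. It determines a gradient-like field that is radial and outward near the boundary. This field has one source in each disk and one saddle on each arc, and the arcs are the unstable manifolds of the saddles. If the system misses the leaf or tripod of $Q$ in that page, we can take the field to be $j_*X_0$ near $Q$, with the source of $X_0$ serving as the source of its disk.

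Each tripod is missed by some arc system: start from the frontier of its regular neighborhood and add arcs. Two arc systems that miss a given leaf are related, in its complement, by isotopies and by adding and deleting arcs \cite{ha}. Adding or deleting an arc corresponds to the birth or death of a source and a saddle away from $Q$. Joining the systems along the blades, we obtain a smooth family $X$ of such fields on all pages, with finitely many births and deaths. In each page $Z$ is the graph dual to the arc system.

We choose $X$ to have positive divergence at its zeros, and we choose Lyapunov functions $w$ and area forms $\Theta$ depending smoothly on the page. For large $c$, $X$ has positive divergence everywhere with respect to $e^{cw}\Theta$. So $\beta=e^{cw}\Theta(X,\cdot)$ satisfies $d\beta>0$. Near the boundary $\beta=b\,dz$, where $b$ is positive and increases outward. Multiply $\beta$ by a small constant, and change $b$ in a collar, keeping it increasing, so that $b=1-\rho^2$ near $B$. Let $\lambda$ be any 1-form that restricts to $\beta$ on the pages and satisfies \eqref{eq:standard}.

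(2) Take the tube in which $f$ varies so thin that $j$ is a translation there and both $\mu$ and $\lambda$ satisfy \eqref{eq:standard}. Near $Q_r$ consider the path of forms
\[ \mu+\tau j^*\omega\quad(0\leq\tau\leq s_0),\qquad\text{followed by}\qquad(1-\tau)\mu+\tau j^*\lambda+s_0\,j^*\omega\quad(0\leq\tau\leq1). \]
For large $s_0$ they are all contact. They all vanish on the leaves of $Q_r$, on the tangent planes of the pages at the sources, and on the normal planes of the binding. By \eqref{eq:moser}, the Gray field is tangent to the leaves and is zero at the sources and on the binding. Its flow is therefore defined near $Q_r$ and preserves each trajectory in $Q_r$. Let $j'$ be the final map of this flow followed by $j$.

(3) Apply the movie construction (A) to right push-offs of the leaves of $Q$, with both endpoints pushed off. Carry out each saddle just before the corresponding tripod of $Q$. The saddle then takes place on the right of the earlier leaf, and the new push-off misses the whole tripod. So the resulting transverse overtwisted disk misses $Q$. Its boundary is a closed braid, hence is transverse to $\xi_{s_0}$ when $s_0$ is large. Thus the Bennequin--Eliashberg inequality fails in $M\setminus Q$.
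\end{proof}

\subsection{The relative Alexander theorem}

The next proof follows Pavelescu's proof of the transverse Alexander theorem \cite{pav}. The choice of $\lambda$ makes each of its steps respect $Q$.

\begin{proposition}\label{prop:braid}
Let $K$ be a transverse link in $(M,\xi_{s_0})$ that meets $Q$ transversely in $n$ points, all in the interior of one blade and away from the sources. Then $K$ is represented by a closed braid that meets $Q$ transversely in $n$ points, all in the interior of that blade.
\end{proposition}

\begin{proof}
Perturb $K$ so that it misses $B$ and meets $Z$ transversely in finitely many points, which lie on stable manifolds of saddles. These points are not on $Q$. Call a point of $K$ \emph{bad} if $d\theta\leq0$ on the tangent of $K$ there.

Let $\Phi_s$ be the Gray isotopy of $\lambda_s$, $s\geq s_0$. By \eqref{eq:moser} it moves points along the trajectories of $X$. So it preserves the pages, $Z$ and each blade, and it takes the bad points of $K$ to those of $\Phi_s(K)$. Where $f$ is constant, the Gray field is a positive multiple of $X$, with a coefficient comparable to $1/s$. Where \eqref{eq:standard} holds, the quantity $(\rho^2+sf)/(1-\rho^2)$ is constant along the motion. Hence every compact set that misses $Z$ is eventually carried into any given neighborhood of $B$. Whenever we increase $s$, we move $K$ by this isotopy.

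We also need a local modification, called a \emph{wrinkle}. Suppose that $K$ crosses a surface $F$ transversely at $q=K(0)$, and that some $v\in T_qF$ has $d\theta(v)>0$ and $\lambda_s(v)>0$. In coordinates where $F$ is a plane, add $\varepsilon\psi(t/\varepsilon)v$ to $K(t)$. Here $\psi$ has compact support, $\psi(0)=0$, $\psi'(0)$ is large, and the negative values of $\psi'$ are close to zero. For small $\varepsilon$ this is the result of a $C^0$-small transverse isotopy. It does not change $K\cap F$, and $q$ is no longer bad.

Let $q\in K\cap Z$. Under $\Phi_s$ it stays on the compact segment from $q$ to its saddle. Along this segment $Z$ is a smooth surface transverse to the pages, so we can choose a vector field $v$ tangent to $Z$ with $d\theta(v)>0$. For large $s$ we have $\lambda_s(v)>0$ on the whole segment. So we may increase $s$ and wrinkle $K$ at each point of $K\cap Z$. After this, the bad points form a compact set that misses $Z$.

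Increase $s$ again, until the bad points lie in a tube $N$ about $B$ in which $f=\rho^2$ and in which $Q$ is contained in finitely many disks $z=\text{const}$. Add such disks, if necessary, so that every component of $N$ contains one. In $N$ we have $\xi_s=\ker(dz+R^2d\theta)$ with $R^2=(1+s)\rho^2/(1-\rho^2)$. So $dz>0$ on $K$ at every bad point. Wrinkle $K$, with $v=\partial_\theta$, at the bad points that lie on these disks. All bad points now lie in the open cylinders between the disks, and those cylinders miss $Q$. Applying (D) in each cylinder, we obtain the required braid.
\end{proof}

\section{Depth and the characterization of non-loose links}\label{sec:main}

\begin{theorem}\label{thm:depth}
Fix an open book $(S,\phi)$ of $(M,\xi)$ such that $\phi$ is not right-veering. Then every transverse link $\T$ satisfies
\[ d(\T)=\min\{\delta(L)\mid L \text{ represents } \T \text{ with respect to } (S,\phi)\}. \]
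\end{theorem}

\begin{proof}
$(\leq)$ Let $L$ represent $\T$, and suppose that $\alpha'\ll_\ri\alpha$ and $\mathrm{cr}(\phi_L(\alpha),\alpha')=n<\infty$. In $(S,P)\times[0,1]$, begin the movie (A) with an isotopy from $\phi_L(\alpha)$ to $\alpha'$ that passes over $P$ exactly $n$ times. Continue with the sequence of arcs from $\alpha'$ to $\alpha$, which misses $P$. The result is a transverse overtwisted disk that meets $L$ in $n$ points. By (B), $d(\T)\leq n$.

$(\geq)$ The structure $\xi$ is overtwisted \cite{hkm}, so $d=d(\T)$ is finite. Let $\iota$ be the embedding given by Lemma~\ref{lem:standard} for a disk that realizes $d$. For large $r$, the staircase $Q_r$ lies in the domain of $\iota$, we have $\iota(Q_r)\cap\T=\iota(E)\cap\T$, and $M\setminus\iota(Q_r)$ is overtwisted. The intersection points lie on the leaf $\theta=1$, which is interior to a blade because no $t_i$ equals $1$. For this $r$, take $Q$, $\xi_{s_0}$ and $j'$ as in Lemma~\ref{lem:form}, and identify $(M,\xi)$ with $(M,\xi_{s_0})$ by a contactomorphism.

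We now move $\iota(Q_r)$ onto $Q$, by the argument used in the coarse classification of loose knots \cite{et}. Let $W$ be a closed ball neighborhood of $Q_r$, so thin that $\iota(W)$ and $j'(W)$ have overtwisted complements. There is a diffeomorphism $\Psi$ of $M$, isotopic to the identity, with $\Psi\circ\iota=j'$ near $W$. The structures $\Psi_*\xi$ and $\xi$ agree near $j'(W)$ and are homotopic as plane fields. The homotopy can be made relative to $j'(W)$, because the space of co-oriented plane fields on a ball is homotopy equivalent to $S^2$ and hence simply connected. By (C), we may assume that $\Psi$ is a contactomorphism.

Apply Proposition~\ref{prop:braid} to $\Psi(\T)$. We get a braid $L$ that represents $\T$ and meets $Q$ in at most $d$ points, all in the interior of one blade. Cut $M$ along a page in that blade just before these points, and follow the leaves of $Q$ through $(S,P)\times[0,1]$. If the last leaf is $\alpha$, then the first is $\phi_L(\alpha)$. Within the first blade the leaf passes over $P$ at most $d$ times and becomes an arc $\alpha'$. After that it changes only by isotopies in $S\setminus P$ and at the $r$ tripods.

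Each tripod misses $L$. So its two leaves can be separated in $S\setminus P$ until they meet only at the base point, with the later one on the right. Hence $\alpha'\ll_\ri\alpha$, and $\delta(L)\leq d$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix an open book $(S,\phi)$ of $(M,\xi)$ such that $\phi$ is not right-veering. For every transverse link $\T$ the following are equivalent.
\begin{enumerate}
\item $\T$ is non-loose.
\item Every braid representative of $\T$ with respect to $(S,\phi)$ is quasi-right-veering.
\item For every such representative $L$, and every arc $\alpha$ that $\phi_L$ sends to the left, there is a boundary right $P$-bigon from $\phi_L(\alpha)$ to $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
The link $\T$ is loose exactly when $d(\T)=0$, and a braid $L$ fails to be quasi-right-veering exactly when $\delta(L)=0$. So (1) and (2) are equivalent by Theorem~\ref{thm:depth}. Conditions (2) and (3) are equivalent by Theorem~\ref{thm:conj}.
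\end{proof}

\begin{remark}
If $\delta(L)<\infty$ for some braid $L$, then forgetting $P$ gives an arc with $\phi(\alpha)\prec_\ri\alpha$. So in a right-veering open book every braid has $\delta(L)=\infty$. Thus an open book of an overtwisted contact 3-manifold computes the depth either of all transverse links or of none, and it computes them all exactly when it is not right-veering.
\end{remark}

\end{document}
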